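\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rmaj}{rmaj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}

\title{The Weighted Inversion Numbers Satisfying\\ the Regev--Roichman Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regev and Roichman proved that the length and the reverse major index are
equidistributed on the symmetric group $S_n$, and on the alternating group
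$A_{n+1}$, when the descent set and the delent set of the inverse are
prescribed. On $S_n$ both statistics are weighted inversion numbers. We
determine all weighted inversion numbers, with arbitrary real weights, that can
replace the reverse major index in this theorem. They correspond bijectively to
the transitive colorings of the pairs $1\le a<b\le n$ in which $(a,b)$ has a
color from $\{0,\dots,a-1\}$. Exactly $(n-1)!$ of them have nonnegative
weights. Every statistic in the list is equidistributed with the length on each
class of permutations with a given binary search tree, and its lift is
equidistributed with the length on the corresponding classes in $A_{n+1}$.
The completeness of the list rests on a rigidity theorem for factorizations in
two $q$-commuting variables.
\end{abstract}

\section{Introduction}

\subsection{General outline}

By a theorem of MacMahon~\cite{MM}, the length and the major index have the
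same distribution on $S_n$. Foata and Sch\"utzenberger~\cite{FS} showed that
this remains true when the descent set of the inverse is fixed. Regev and
Roichman~\cite{RR} fixed a second set as well, the delent set, and worked with
the reverse major index. The identity they obtained can be lifted to the
alternating group $A_{n+1}$. It was later lifted to larger symmetric
groups~\cite{RR2} and proved bijectively~\cite{BR}.

The identity for $S_n$ is known in stronger forms of two kinds. First, the
classes can be made finer: by earlier work of Bj\"orner and
Wachs~\cite{BW1,BW2}, one may fix the whole binary search tree. Second, the
statistic can be changed: Liu~\cite{Li} recently proved the identity for
several other statistics, among them a one-parameter family of weighted
inversion numbers due to Kadell~\cite{Ka}. For a refinement of~\cite{FS} in a
different direction, see~\cite{HNT1}.

In this paper we find \emph{all} weighted inversion numbers for which the
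theorem of Regev and Roichman holds, and we show that each of them satisfies it
on the finer classes too. The statistics that occur count cyclically decreasing
triples of letters. Their equidistribution follows from a short recoloring
argument. Most of the paper is spent on proving that there are no others. For
this we turn the equidistribution into an identity between two products of
linear factors in $q$-commuting variables. We then analyze that identity
through the solutions of a $q$-difference equation.

The known results and the new ones are stated in the next two subsections.
Section~2 collects background, and Section~3 proves the equidistribution.
Sections~4 and~5 study the products just mentioned. The main theorem is
assembled in Section~6, and the Appendix treats nonnegative weights.

\subsection{Known Identities}

Write $\pi\in S_n$ as the word $[\pi(1),\dots,\pi(n)]$. Let $\chi(\cdot)$ be
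$1$ on a true statement and $0$ on a false one. Put
\begin{align*}
\Inv(\pi)&=\{(a,b)\mid a<b,\ \pi(a)>\pi(b)\}, & \ell(\pi)&=|\Inv(\pi)|,\\
\Des(\pi)&=\{i\mid \pi(i)>\pi(i+1)\}, & \rmaj(\pi)&=\sum_{i\in\Des(\pi)}(n-i).
\end{align*}
The \emph{delent set} of $\pi$ is
$\Del(\pi)=\{j>1\mid \pi(i)>\pi(j)\text{ for all }i<j\}$. For any sets
$D_1,D_2$ of positive integers let
\[
S_n(D_1,D_2)=\{\pi\in S_n\mid \Des(\pi^{-1})\subseteq D_1,\
\Del(\pi^{-1})\subseteq D_2\}.
\]
Regev and Roichman defined counterparts $\ell_A$, $\rmaj_A$, $\Des_A$, $\Del_A$
on $A_{n+1}$. They also defined a covering map $f:A_{n+1}\to S_n$ with
$\ell_A=\ell\circ f$ and $\rmaj_A=\rmaj\circ f$; see
Subsection~\ref{ss:cover}. Define $A_{n+1}(D_1,D_2)$ as above, using $\Des_A$
and $\Del_A$.

\begin{thm}[{\cite[Theorem 9.1]{RR}; see also \cite[Theorem 5.8]{BR}}]\label{t:RR}
For all $D_1$ and $D_2$, the statistics $\rmaj$ and $\ell$ are equidistributed
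on $S_n(D_1,D_2)$, and the statistics $\rmaj_A$ and $\ell_A$ are
equidistributed on $A_{n+1}(D_1,D_2)$.
\end{thm}

Two permutations lie in the same \emph{tree class} if, for every interval $I$
of values, the leftmost letter belonging to $I$ is the same in both.
Equivalently, inserting their letters from left to right produces the same
binary search tree. Each set $S_n(D_1,D_2)$ is a union of tree classes.

\begin{thm}[{\cite{BW1,BW2}; see also \cite[Theorem 2.7]{HNT2}}]\label{t:BW}
The statistics $\rmaj$ and $\ell$ are equidistributed on every tree class.
\end{thm}

A \emph{weighted inversion number}~\cite{Ka,DM} is a statistic of the form
\[
W(\pi)=\sum_{1\le p<a\le n}w_{pa}\,\chi(\pi(p)>\pi(a)),\qquad w_{pa}\in\mathbb R .
\]
Kadell constructed a family of these having the distribution of $\ell$. Its best
known members were rediscovered in~\cite{As}. In mirror image they are
\[
\rmaj_r(\pi)=\#\{(p,a)\in\Inv(\pi)\mid a-p<r\}
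+\sum_{a>r}(n+1-a)\,\chi(\pi(a-r)>\pi(a)),
\]
so that $\rmaj_1=\rmaj$ and $\rmaj_n=\ell$.

\begin{thm}[{\cite[Theorem 3.2]{Li}}]\label{t:Liu}
For every $r\ge1$, the statistics $\rmaj_r$ and $\ell$ are equidistributed on
every $S_n(D_1,D_2)$.
\end{thm}

Theorems~\ref{t:BW} and~\ref{t:Liu} have been translated to the conventions
of~\cite{RR} by reversing, complementing and inverting permutations.

\subsection{Main Results}

\subsubsection{Pivot Rules}

For real numbers $t,x,y$ with $t\ne x,y$, put
\begin{equation}\label{e:chi}
\chi_t(x,y)=\chi(x>y)+\chi(t>x)-\chi(t>y).
\end{equation}
This is $1$ if some cyclic shift of $(t,x,y)$ is strictly decreasing, and $0$
otherwise.

\begin{df}
A \emph{pivot rule} on $\{1,\dots,n\}$ assigns to every pair $a<b$ a
\emph{pivot} $c(a,b)\in\{0,1,\dots,a-1\}$. It is \emph{transitive} if
\begin{equation}\label{e:trans}
c(a,b)\in\{c(a,i),\,c(i,b)\}\qquad\text{whenever }a<i<b .
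\end{equation}
With the convention $\pi(0)=0$, the statistic attached to $c$ is
\[
W_c(\pi)=\sum_{a<b}\chi_{\pi(c(a,b))}\bigl(\pi(a),\pi(b)\bigr).
\]
\end{df}

By~\eqref{e:chi}, $W_c$ is a weighted inversion number. Colorings
satisfying~\eqref{e:trans} have been studied for other reasons
in~\cite{DD,ABG}. The idea of counting cyclically ordered triples appears in
Han's work on the major index~\cite{Ha} and in the formula for Macdonald
polynomials of~\cite{HHL}.

\begin{exa}
Any rule in which $c(a,b)$ depends only on $a$ is transitive. The rules $0$,
$a-1$ and $\max(a-r,0)$ give $\ell$, $\rmaj$ and $\rmaj_r$. For $n=4$ there are
eight transitive rules. All have $w_{34}=1$, and the other weights are as
follows.
\[
\begin{array}{c|c|c}
c(2,3),\,c(2,4),\,c(3,4)& w_{12},\,w_{13},\,w_{14}& w_{23},\,w_{24}\\ \hline
0,0,0&1,1,1&1,1\\
0,0,1&1,2,0&1,1\\
0,0,2&1,1,1&2,0\\
0,1,1&2,2,-1&1,1\\
1,0,0&2,0,1&1,1\\
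1,1,0&3,0,0&1,1\\
1,1,1&3,1,-1&1,1\\
1,1,2&3,0,0&2,0
\end{array}
\]
\end{exa}

\subsubsection{The Classification}

The \emph{signed tree classes} of $A_{n+1}$ are defined in
Subsection~\ref{ss:cover}. Each set $A_{n+1}(D_1,D_2)$ is a union of such
classes.

\begin{thm}[Proved in Section~\ref{s:main}]\label{t:main}
Let $W$ be a weighted inversion number on $S_n$ with real weights. The
following are equivalent.
\begin{enumerate}
\item[(1)] $W$ and $\ell$ are equidistributed on every $S_n(D_1,D_2)$.
\item[(2)] $W\circ f$ and $\ell_A$ are equidistributed on every $A_{n+1}(D_1,D_2)$.
\item[(3)] $W$ and $\ell$ are equidistributed on every tree class.
\item[(4)] $W\circ f$ and $\ell_A$ are equidistributed on every signed tree class.
\item[(5)] $W=W_c$ for a transitive pivot rule $c$.
\end{enumerate}
The rule in (5) is unique.
\end{thm}

Theorem~\ref{t:main} contains Theorems~\ref{t:RR}--\ref{t:Liu}, and its proof
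uses none of them. It shows in particular that (1) forces the weights to be
integers.

\begin{thm}[Proved in the Appendix]\label{t:count}
Exactly $(n-1)!$ weighted inversion numbers on $S_n$ with nonnegative weights
satisfy the conditions of Theorem~\ref{t:main}.
\end{thm}

Our list overlaps with Kadell's family, and for the statistics common to both
the distribution on all of $S_n$ is due to him. The contribution of
Theorem~\ref{t:main} is the equidistribution on tree classes for every
transitive rule, together with the completeness of the list.

\section{Preliminaries}

\subsection{Notation}

Let $[a,b]=\{a,a+1,\dots,b\}$ and $[k]=[1,k]$. For sets $A,B$ of integers let
$N(B,A)$ be the number of $(b,a)\in B\times A$ with $b<a$. For
$A\subseteq[k]$,
\begin{equation}\label{e:N}
N([k]\setminus A,A)=\sum_{a\in A}a-\binom{|A|+1}{2}.
\end{equation}
The \emph{displacement} of $\sigma\in S_k$ is the function
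\begin{equation}\label{e:disp}
d_\sigma(a)=\sigma(a)-a=\#\{b\mid (a,b)\in\Inv(\sigma)\}-\#\{b\mid (b,a)\in\Inv(\sigma)\}.
\end{equation}
Its values add up to $0$. If $\Inv(\rho)=\Inv(\sigma)\sqcup\Inv(\sigma')$, then
$d_\rho=d_\sigma+d_{\sigma'}$.

A \emph{block} of $\sigma$ is an interval $J$ whose image $\sigma(J)$ is an
interval. For a block $J$, let $\sigma|J\in S_{|J|}$ be the pattern of $\sigma$
on $J$. Let $\sigma^J$ be obtained from $\sigma$ by sorting the letters in the
positions $J$ increasingly. Its inversions are those inversions of $\sigma$
that do not lie inside $J$.

\subsection{Cells}

A \emph{cell} of $S_n$ is the set of all $\pi$ with given $\Des(\pi^{-1})$ and
$\Del(\pi^{-1})$. Cells of $A_{n+1}$ are defined likewise. By
inclusion--exclusion, conditions (1) and (2) of Theorem~\ref{t:main} are
equivalent to equidistribution on every cell of the respective group.

We have $i\in\Des(\pi^{-1})$ if and only if $i+1$ stands to the left of $i$ in
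$\pi$. For $i>1$ we have $i\in\Del(\pi^{-1})$ if and only if $i$ is the
leftmost of the letters $1,\dots,i$. Hence every cell is a union of tree
classes. Also, the first letter $\pi(1)=\max(\Del(\pi^{-1})\cup\{1\})$ is
constant on a cell.

\subsection{Transitive Colorings}

A coloring $c$ of the pairs of an interval $V$ is \emph{transitive} if it
satisfies~\eqref{e:trans}. A set of pairs is an inversion set exactly when it
and its complement are transitive relations (see~\cite[Section 2]{DD}). So $c$
is transitive if and only if every color class is an inversion set. Merging
colors preserves~\eqref{e:trans}, so every union of color classes is then an
inversion set too.

A \emph{module} of $c$ is an interval $J$ such that, for each $x\in V\setminus J$,
all pairs joining $x$ to $J$ have the same color. A module is a block of every
permutation whose inversion set is a union of color classes. Giving a single
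color to all pairs inside a module preserves transitivity.

Let $\Gamma_t$ be the graph on $V$ whose edges are the pairs of color $t$. The
next lemma goes back to Gallai~\cite{Ga}; we include its short proof.

\begin{lem}\label{l:gallai}
Let $c$ be a transitive coloring of an interval $V$ with $|V|\ge2$.
\begin{enumerate}
\item Every connected component of $\Gamma_t$ is a module.
\item The graph $\Gamma_t$ is connected for at most two colors $t$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $(a,b)$ has color $t$, then every position between $a$ and $b$ is joined
to one of them in color $t$. So the components are intervals. If $x$ lies
outside the component of this edge, then neither $xa$ nor $xb$ has color $t$.
No triangle has three colors, so $xa$ and $xb$ have the same color.

2. Use induction on $|V|$, the case $|V|=2$ being clear. Suppose that three
colors give connected graphs, and let $v=\max V$. By induction one of the three,
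say red, is disconnected on $V\setminus\{v\}$. By part~1, any two of its
components there are joined in a single color, which is not red. Also, $v$ has
a red edge to every component.

Call the other two colors blue and green. The vertex $v$ has a blue edge to
some component $C$. The triangles formed by this edge and the red edges at $v$
show that $C$ is joined to all other components in blue. In the same way, some
component is joined to all others in green. These two statements contradict
each other.
\end{proof}

\subsection{The Covering Map}\label{ss:cover}

Let $s_i=(i,i+1)$ and $a_i=s_1s_{i+1}$. By~\cite[Theorem 3.4]{RR}, every
$v\in A_{n+1}$ is uniquely a product $v_1\cdots v_{n-1}$ with
\[
v_j\in\{1,\ a_j,\ a_ja_{j-1},\ \dots,\ a_j\cdots a_2,\ a_j\cdots a_2a_1^{\pm1}\}.
\]
Replacing each $a_i^{\pm1}$ by $s_i$ gives the canonical presentation of an
element $f(v)\in S_n$. Let $\varepsilon_j(v)\in\{0,1,-1\}$ be the exponent of
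$a_1$ in $v_j$. The following is all that we need about the statistics on
$A_{n+1}$.

\begin{fac}[{\cite[Section 5]{RR}; \cite[Propositions 5.3, 5.4 and Lemma 5.9]{BR}}]\label{f:cover}
Let $\pi=f(v)$. Then $\ell_A(v)=\ell(\pi)$, $\rmaj_A(v)=\rmaj(\pi)$ and
$\Des_A(v^{-1})=\Des(\pi^{-1})$. Moreover,
\[
\varepsilon_j(v)\ne0\iff j+1\in\Del(\pi^{-1})\iff j+2\in\Del_A(v^{-1}).
\]
The elements of $f^{-1}(\pi)$ correspond bijectively to the choices of signs
for the nonzero $\varepsilon_j$.
\end{fac}

A \emph{signed tree class} is the set of all $v\in A_{n+1}$ for which the tree
class of $f(v)$ and the numbers $\varepsilon_j(v)$ are given. By
Fact~\ref{f:cover}, $f$ maps each nonempty signed tree class bijectively onto a
tree class, and every tree class arises in this way.

\section{The Pivot Statistics}

Let $c$ be a transitive pivot rule on $[n]$. For $p\in[n]$ let
$\sigma_p\in S_n$ be the permutation whose inversions are the pairs with pivot
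$p$. It fixes $1,\dots,p$.

\begin{pro}\label{p:weights}
The weights of $W_c$ are $w_{pa}=1+d_{\sigma_p}(a)$. The statistic $W_c$
determines $c$.
\end{pro}

\begin{proof}
The formula follows from~\eqref{e:chi} and~\eqref{e:disp}. A weighted inversion
number determines its weights, since exchanging two consecutive values that
stand in positions $p$ and $a$ changes it by $\pm w_{pa}$. The weights
determine every $\sigma_p$, hence $c$.
\end{proof}

We first treat words, with pivot values fixed in advance. Let $\inv(u)$ be the
number of inversions of a word $u$. Its generating function on the
rearrangements of a multiset is a $q$-multinomial coefficient~\cite{MM}, which
is symmetric in the multiplicities.

\begin{lem}\label{l:words}
Let $c$ be a transitive coloring of $[k]$ by real numbers. Let $M$ be a
multiset of $k$ real numbers, none of which is a color. On the rearrangements
$u$ of $M$, the statistics $\sum_{a<b}\chi_{c(a,b)}(u_a,u_b)$ and $\inv(u)$ are
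equidistributed.
\end{lem}

\begin{proof}
Suppose first that all colors belong to $\{t_0,t\}$. Add one large constant to
all letters and colors smaller than $t_0$. This preserves the cyclic order, so
it changes neither the first statistic nor the distribution of the second. We
may therefore assume that $t_0$ is smaller than all letters.

Let $\sigma$ be the permutation whose inversions are the pairs not of color
$t_0$, and let $A=\{a\mid u_a<t\}$. Let $u'$ and $u''$ be the subwords of $u$
on $A$ and on its complement. By~\eqref{e:chi}, \eqref{e:N} and~\eqref{e:disp},
the first statistic equals
\[
\inv(u)+\sum_{a\in A}d_\sigma(a)
=\inv(u')+\inv(u'')+\sum_{a\in A}\sigma(a)-\binom{|A|+1}{2}.
\]
The data $u'$, $u''$, $A$ vary independently, and $A\mapsto\sigma(A)$ permutes
the subsets of a given size. So the distribution is the same as for
$\sigma=\id$.

In general use induction on $k$ and, for fixed $k$, on the number of colors.
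If at least three colors are used, Lemma~\ref{l:gallai} gives a color $t$ in
use for which $\Gamma_t$ is disconnected. Let $t'$ be another color in use, and
let $J$ be a component of $\Gamma_t$. Fix the letters outside $J$. Since $J$ is
a module, the pairs not inside $J$ then contribute a constant. By the induction
on $k$, we can give all pairs inside $J$ the color $t'$ without changing the
distribution. Doing this for each component removes the color $t$.
\end{proof}

\begin{thm}\label{t:suff}
For every transitive pivot rule $c$, the statistics $W_c$ and $\ell$ are
equidistributed on every tree class.
\end{thm}

\begin{proof}
Use induction on the number of pairs with nonzero pivot. If there are none,
then $W_c=\ell$. Otherwise let $m$ be the largest pivot, and let $J$ be a
component of $\Gamma_m$ with $|J|\ge2$. Then $J$ is a module contained in
$[m+1,n]$. Let $c'$ be obtained from $c$ by giving pivot $0$ to all pairs inside
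$J$. It suffices to compare $W_c$ with $W_{c'}$.

Given $\pi$, call the maximal intervals of $[n]\setminus\{\pi(1),\dots,\pi(m)\}$
its \emph{gaps}. Let $O$ be the set of permutations obtained from $\pi$ by
rearranging the letters in the positions $J$, keeping the relative order of the
letters from each gap. These sets $O$ partition $S_n$. An interval of values
either contains one of $\pi(1),\dots,\pi(m)$ or lies in a gap, and in both
cases its leftmost letter is constant on $O$. So $O$ lies in one tree class.

The letters in all pivot positions are constant on $O$. Since $J$ is a module,
the pairs not inside $J$ contribute the same constant to $W_c$ and to $W_{c'}$.
So do the pairs inside $J$ that carry two letters from one gap, because these
count as ordinary inversions.

Now replace each letter in the positions $J$ by the least element of its gap.
This identifies $O$ with the set of rearrangements of a multiset. For both $c$
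and $c'$, the remaining pairs contribute a statistic of the kind treated in
Lemma~\ref{l:words}. Hence $W_c$ and $W_{c'}$ are equidistributed on $O$.
\end{proof}

\section{Lemmas on $q$-Commuting Products}

\subsection{Flat Permutations}

Let $K=\mathbb Q(q)$, and let $\mathcal Q$ be the $K$-algebra generated by $X$
and $Z$ with the relation $ZX=qXZ$. Each of its elements is uniquely a sum
$\sum_i p_i(X)Z^i$. We write $\equiv_h$ when the coefficients $p_0,\dots,p_h$
agree. This relation is compatible with multiplication.

For $\sigma\in S_k$, $y\in K^k$ and an interval $J\subseteq[k]$ define
\[
P_J(\sigma,y)=\prod_{a\in J}\bigl(1-q^{-\sigma(a)}X+y_aZ\bigr),\qquad
P(\sigma,y)=P_{[k]}(\sigma,y),
\]
with the factors in increasing order of $a$. Then
$P(\sigma,y)=\sum_{B\subseteq[k]}F_B(\sigma,y)$, where $F_B$ is the product
obtained by choosing $y_aZ$ for $a\in B$ and $1-q^{-\sigma(a)}X$ for
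$a\notin B$. Explicitly,
\begin{equation}\label{e:FB}
F_B(\sigma,y)=\prod_{b\in B}y_b\;\prod_{a\notin B}
\bigl(1-q^{N(B,\{a\})-\sigma(a)}X\bigr)\;Z^{|B|}.
\end{equation}
Put $\langle r,s\rangle=\prod_{j=r}^{s}(1-q^{-j}X)$, which is $1$ if $r>s$. Let
$e_i$ be the $i$-th elementary symmetric function. Then
\begin{equation}\label{e:Pid}
P(\id,y)=\sum_{i}e_i(y)\,\langle1,k-i\rangle\,Z^i .
\end{equation}
In particular, $P(\id,y)$ is symmetric in $y$.

\begin{df}
A permutation $\sigma$ is \emph{$h$-flat for $y$} if
$P(\sigma,y)\equiv_hP(\id,y)$. It is \emph{flat for $y$} if
$P(\sigma,y)=P(\id,y)$.
\end{df}

For functions $\alpha,\beta$ on $[k]$ and disjoint sets $A,B\subseteq[k]$ put
\[
E_{\alpha,\beta}(A,B)=\sum_{b\in B}\beta(b)-\sum_{a\in A}\alpha(a)+N(B,A).
\]
If $\alpha,\beta\in S_k$ and $q^\beta=(q^{\beta(1)},\dots,q^{\beta(k)})$,
then~\eqref{e:FB} becomes
\begin{equation}\label{e:FE}
F_B(\alpha,q^\beta)=\sum_{A\subseteq[k]\setminus B}
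q^{E_{\alpha,\beta}(A,B)}(-X)^{|A|}Z^{|B|}.
\end{equation}

\begin{lem}\label{l:geom}
For every $\kappa\in K$, every $\sigma\in S_k$ is flat for $\kappa q^{\id}$.
\end{lem}

\begin{proof}
The factor $\kappa$ multiplies the coefficient of $Z^i$ by $\kappa^i$, so we may
take $\kappa=1$. Fix $A$. The numbers $b+N(\{b\},A)$ with $b\notin A$ are
$|A|+1,\dots,k$. Summing~\eqref{e:FE} over $B$, we find that $P(\sigma,q^{\id})$
depends on $\sigma$ only through the sums
$\sum_{|A|=r}\prod_{a\in A}q^{-\sigma(a)}$. These are independent of $\sigma$.
\end{proof}

\begin{lem}\label{l:block}
Let $J$ be a block of $\sigma$.
\begin{enumerate}
\item If $\sigma|J$ is $h$-flat for $y|J$, then $P(\sigma,y)\equiv_hP(\sigma^J,y)$.
\item If $\sigma$ is $h$-flat for $y$, then $\sigma|J$ is $h$-flat for $y|J$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma(J)=[g+1,g+|J|]$, then $P_J(\sigma,y)$ is obtained from
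$P(\sigma|J,y|J)$ by the substitution $X\mapsto q^{-g}X$. This gives part~1.

For part~2 write $P(\sigma,y)=\sum p_i(X)Z^i$. By~\eqref{e:FB},
$\deg p_i\le k-i$ and $p_i(0)=e_i(y)$. So $\sigma$ is $h$-flat if and only if
$p_i(q^r)=0$ for all $i\le h$ and $1\le r\le k-i$.

For an interval $\Omega$, represent $\mathcal Q$ by matrices indexed by
$\Omega$. Here $X$ is diagonal with entries $q^r$, and $Z$ has $1$ in the
places $(r,r+1)$ and $0$ elsewhere. The $(r,r+i)$ entry of $P(\sigma,y)$ is
$p_i(q^r)$. Thus $\sigma$ is $h$-flat if and only if $P(\sigma,y)$ is
represented by $0$ for every interval $\Omega\subseteq[k]$ with
$|\Omega|\le h+1$.

If such an $\Omega$ lies in $\sigma(J)$, the factors with $a\notin J$ are
triangular matrices with nonzero diagonal entries. Hence $P_J(\sigma,y)$ is
represented by $0$. This is the same criterion for $\sigma|J$.
\end{proof}

\subsection{Removing Colors}

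\begin{lem}\label{l:skew}
Split $[k]$ into consecutive nonempty intervals $J_1<\dots<J_m$. Let $\rho$ be
increasing on each of them, with $\rho(J_1)>\dots>\rho(J_m)$. Suppose that
$\rho$ is $h$-flat for $y$. Then so is every $\sigma\in S_k$ that has each
$J_g$ as a block and is increasing on it.
\end{lem}

\begin{proof}
Choose $y^*=\kappa q^{\id}$ with $e_1(y^*|J_1)=e_1(y|J_1)$. We claim that
$e_i(y|J_g)=e_i(y^*|J_g)$ for all $g$ and all $i\le h$. Given the claim,
formula~\eqref{e:Pid} on each block and Lemma~\ref{l:geom} yield
\[
P(\sigma,y)\equiv_hP(\sigma,y^*)=P(\id,y^*)\equiv_hP(\id,y).
\]

We prove the claim by induction on $i\ge1$. Let $J=J_g$ and $J'=J_{g+1}$ have
sizes $r$ and $s$, and put $t=r+s$. The union $J\cup J'$ is a block of $\rho$.
By Lemma~\ref{l:block},
\[
\Bigl(\sum_je_j(y|J)\langle s+1,t-j\rangle Z^j\Bigr)
\Bigl(\sum_je_j(y|J')\langle1,s-j\rangle Z^j\Bigr)
\equiv_h\sum_je_j(y|J\cup J')\langle1,t-j\rangle Z^j .
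\]
By Lemma~\ref{l:geom}, the same holds for $y^*$. Put
$\epsilon=e_i(y|J)-e_i(y^*|J)$ and $\epsilon'=e_i(y|J')-e_i(y^*|J')$. Subtract
the two congruences and take the coefficient of $Z^i$. By the induction
hypothesis the result is
\begin{equation}\label{e:UVY}
\epsilon U+\epsilon'V=(\epsilon+\epsilon')Y,
\end{equation}
where
\[
U=\langle s+1,t-i\rangle\langle1-i,s-i\rangle,\qquad
V=\langle s+1,t\rangle\langle1,s-i\rangle,\qquad Y=\langle1,t-i\rangle .
\]
The polynomial $U$ vanishes at $q^{1-i}$ and $V$ vanishes at $q^t$, while $Y$
vanishes at neither point. So $U\ne Y$ and $V\ne Y$. Consequently $\epsilon=0$
if and only if $\epsilon'=0$. For $i=1$ this proves the claim, starting from
$J_1$.

Let $i\ge2$, and suppose that $\epsilon$ and $\epsilon'$ are nonzero. Then
$i\le r$ and $i\le s$. Divide~\eqref{e:UVY} by
$\langle1,s-i\rangle\langle s+1,t-i\rangle$. With $G(X)=\langle1-i,0\rangle$ we
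get
\[
\epsilon\,G(X)+\epsilon'\,G(q^{-t}X)=(\epsilon+\epsilon')\,G(q^{-s}X).
\]
The coefficients of $1$, $X$ and $X^2$ in $G$ are nonzero. Comparing them gives
a nontrivial linear relation among the columns of the Vandermonde matrix of
$1,q^{-t},q^{-s}$, which is impossible.
\end{proof}

\begin{pro}\label{p:mono}
Let $\Inv(\rho)=\Inv(\sigma)\sqcup\Inv(\sigma')$ in $S_k$. If $\rho$ is
$h$-flat for $y$, then so is $\sigma$.
\end{pro}

\begin{proof}
Color $\Inv(\sigma)$ red, $\Inv(\sigma')$ blue, and the other pairs white. This
coloring is transitive. We may assume that red and blue both occur. Use
induction on $k$ and, for fixed $k$, on $\ell(\rho)$.

Suppose that some module $J\ne[k]$ contains a pair that is not white. By
Lemma~\ref{l:block}, both $\rho|J$ and $\rho^J$ are $h$-flat. Their inversion
sets split into red and blue parts as before. By induction, $\sigma|J$ and
$\sigma^J$ are $h$-flat. Lemma~\ref{l:block} now shows that $\sigma$ is
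$h$-flat.

Suppose that there is no such module. By Lemma~\ref{l:gallai}, the red and blue
graphs are connected, and therefore the white graph is not. Its components are
proper modules, so they contain only white pairs. Every pair joining two
components is an inversion of $\rho$. Hence Lemma~\ref{l:skew} applies.
\end{proof}

Let $c$ be a transitive pivot rule on $[k]$. For $B\subseteq[k]$ let $\rho_B$
be the permutation whose inversions are the pairs with pivot in
$[k]\setminus B$. Write $\rho=\rho_\emptyset$. Thus
\begin{equation}\label{e:rhoB}
d_{\rho_B}=\sum_{p\in[k]\setminus B}d_{\sigma_p}.
\end{equation}
In Section~\ref{s:main}, equidistribution will give an identity in which the
permutation varies with the summation index $B$. The next proposition removes
this dependence.

\begin{pro}\label{p:unmix}
If $\sum_{B\subseteq[k]}F_B(\rho_B,y)=P(\id,y)$, then $\rho$ is flat for $y$.
\end{pro}

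\begin{proof}
We show by induction on $h$ that every $\rho_B$ is $h$-flat. All permutations
are $0$-flat, so let $h\ge1$. For $0\le j\le k$ put
\[
Q_j=\sum_{B\subseteq[k]}F_B(\rho_{B\cap[j]},y).
\]
Then $Q_0=P(\rho,y)$ and $Q_k=P(\id,y)$.

Only the sets $B$ containing $j$ contribute to $Q_j-Q_{j-1}$. Group them
according to $C=B\cap[j-1]$, and put $C'=C\cup\{j\}$. Since $\sigma_j$ fixes
$1,\dots,j$, the permutations $\rho_C$ and $\rho_{C'}$ agree on $[j]$. So the
contribution of the group is a left multiple of $ZD$, where
\[
D=P_{[j+1,k]}(\rho_{C'},y)-P_{[j+1,k]}(\rho_C,y).
\]
By the induction hypothesis,
\[
P_{[j]}(\rho_C,y)\,D=P(\rho_{C'},y)-P(\rho_C,y)\equiv_{h-1}0 .
\]
The coefficient of $Z^0$ in $P_{[j]}(\rho_C,y)$ is nonzero. Hence
$D\equiv_{h-1}0$ and $ZD\equiv_h0$.

Therefore $Q_0\equiv_hQ_k$, which says that $\rho$ is $h$-flat. By
Proposition~\ref{p:mono}, so is every $\rho_B$.
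\end{proof}

\section{A Rigidity Theorem}

Call a triple $(\alpha,\beta,\gamma)$ of elements of $S_k$ \emph{balanced} if
\begin{equation}\label{e:bal}
\alpha(a)+\beta(a)+\gamma(a)=a+k+1\qquad\text{for all }a\in[k].
\end{equation}
By~\eqref{e:disp}, this holds when the three inversion sets partition the set
of all pairs. The converse is false, as the triple $[3,2,1,4]$, $[2,1,4,3]$,
$[1,4,3,2]$ shows. In this section we prove the converse under the hypothesis
of flatness.

\begin{thm}\label{t:rigid}
Let $(\alpha,\beta,\gamma)$ be balanced, and let $\alpha$ be flat for
$q^\beta$. Then every pair is an inversion of exactly one of
$\alpha,\beta,\gamma$.
\end{thm}

\subsection{Three Lemmas}

The hypothesis of the theorem is invariant under cyclic shifts of the triple.

\begin{lem}\label{l:rot}
Under the hypotheses of Theorem~\ref{t:rigid}, $\beta$ is flat for $q^\gamma$.
\end{lem}

\begin{proof}
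By~\eqref{e:Pid} and~\eqref{e:FE}, $\alpha$ is flat for $q^\beta$ if and only
if $E_{\alpha,\beta}$ and $E_{\id,\id}$ are equidistributed for every choice of
the sizes of their two arguments. Let $[k]=A\sqcup B\sqcup C$.
By~\eqref{e:N} and~\eqref{e:bal},
\[
E_{\alpha,\beta}(A,B)-E_{\beta,\gamma}(C,A)
=\binom{k+1}{2}-(k+1)|A|-\binom{|A|+1}{2}-|A|\,|C| .
\]
The right side depends only on the sizes. The same formula holds for the
balanced triple $(\id,\id,\omega)$, where $\omega=[k,\dots,1]$. It follows that
$E_{\beta,\gamma}$ is equidistributed with $E_{\id,\omega}$. The latter is
equidistributed with $E_{\id,\id}$, because $\id$ is flat for $q^\omega$.
\end{proof}

Let $\Theta(z)\in K[[z]]$ be the power series with $\Theta(0)=1$ and
$\Theta(qz)=(1+z)\Theta(z)$. On the space $\mathcal F=K(z)\,\Theta(z)$ define
$K$-linear operators
\[
(T_i\xi)(z)=(1+q^{\beta(i)}z)\,\xi(z)-q^{-\alpha(i)}\xi(qz)\qquad(i\in[k]).
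\]
Put
\[
g_i(z)=z^{\alpha(i)}\Theta(q^{\beta(i)}z),\qquad
g_i^+(z)=(1+q^{\beta(i)}z)\,g_i(z)=q^{-\alpha(i)}g_i(qz).
\]
For $\phi\in K(z)$ we have
\begin{equation}\label{e:T}
T_i(g_i\phi)=g_i^+\cdot\bigl(\phi(z)-\phi(qz)\bigr).
\end{equation}
So the kernel of $T_i$ is the line $Kg_i$.

\begin{lem}\label{l:sol}
Let $\alpha$ be flat for $q^\beta$, and fix $a<b$. For $i\in[a,b]$ let $U_i$ be
the kernel of $T_b\cdots T_{i+1}T_i$ on $\mathcal F$.
\begin{enumerate}
\item For $a\le i<b$, the operator $T_i$ maps $U_i$ onto $U_{i+1}$.
\item Suppose that $\beta(a)\le\beta(i)$ for all $i\in[a,b]$. If
$g_a\phi\in U_a$, then $\phi$ is a Laurent polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
1. The rules $\xi X=\xi(qz)$ and $\xi Z=z\xi(z)$ define a right action of
$\mathcal Q$ on $\mathcal F$. In it, $P(\alpha,q^\beta)$ acts as
$T_k\cdots T_1$. By flatness, \eqref{e:Pid} and Lemma~\ref{l:geom},
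$P(\alpha,q^\beta)=P(\sigma,q^{\id})$ for every $\sigma\in S_k$. The first
factor of the latter product kills $z^{\sigma(1)}\Theta(qz)$. Hence the kernel
of $T_k\cdots T_1$ contains the $k$ independent elements $z^r\Theta(qz)$,
$r\in[k]$.

The nullity of a composition is at most the sum of the nullities of its
factors, and each $T_i$ has nullity $1$. So $\dim U_i=b-i+1$ for every $i$.
Since $T_i(U_i)\subseteq U_{i+1}$, part~1 follows by counting dimensions.

2. We locate the extreme poles, as in Abramov's method~\cite{Ab}. Let
$m=b-a+1$. Expand $T_b\cdots T_a(g_a\phi)=0$ and divide by $g_a(z)$. The result
is a relation $\sum_{j=0}^mC_j(z)\phi(q^jz)=0$ with polynomial coefficients. Up
to nonzero constants,
\[
C_0=\prod_{i=a}^b(1+q^{\beta(i)}z),\qquad
C_m=\prod_{r=0}^{m-1}(1+q^{\beta(a)+r}z).
\]
Suppose that $\phi$ has a nonzero pole $\zeta$ in the algebraic closure of $K$.
Among its poles of the form $q^{-j}\zeta$, $j\in\mathbb Z$, let $z_0$ have the
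least $j$ and $z_1$ the greatest.

At $z=z_0$ all terms of the relation except $C_0\phi$ are regular, so
$C_0(z_0)=0$. Hence $z_0=-q^{-r_0}$ with $r_0\ge\beta(a)$. In the same way
$C_m(q^{-m}z_1)=0$, so $z_1=-q^{-r_1}$ with $r_1<\beta(a)$. This contradicts
$r_1\ge r_0$.
\end{proof}

We shall follow the solutions through their orders of vanishing at $q=0$. Let
$\ord$ denote this order on $K$. For a nonzero polynomial
$\phi=\sum\phi_jz^j$ and real $s$, put
\[
\nu_\phi(s)=\max_{\phi_j\ne0}\,(js-\ord\phi_j).
\]
By Gauss's lemma $\nu_{\phi\psi}=\nu_\phi+\nu_\psi$, so $\nu$ extends to the
nonzero rational functions. The function $\nu_\phi$ is continuous and piecewise
linear. Its slope near $-\infty$ is the order of $\phi$ at $z=0$, and its slope
near $+\infty$ is the degree of $\phi$. Moreover,
\[
\nu_{\phi(qz)}(s)=\nu_\phi(s-1),\qquad
\nu_{\phi\pm\psi}(s)=\nu_\phi(s)\quad\text{if }\nu_\psi(s)<\nu_\phi(s).
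\]

\begin{lem}\label{l:trop}
Let $\phi\in K(z)$ and $\psi(z)=\phi(z)-\phi(qz)\ne0$.
\begin{enumerate}
\item If $\nu_\psi$ is strictly increasing, then after adding a suitable
constant to $\phi$ we have $\nu_\phi(s)=\nu_\psi(s)$ for all $s$.
\item If $\nu_\psi$ is strictly decreasing, then after adding a suitable
constant to $\phi$ we have $\nu_\phi(s-1)=\nu_\psi(s)$ for all $s$.
\item If $\phi$ is a Laurent polynomial, then $\nu_\psi$ has no linear piece of
slope $0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the Laurent expansions at $0$ and at $\infty$, passing from $\phi$ to $\psi$
multiplies the coefficient of $z^j$ by $1-q^j$. In part~3, therefore, $\psi$ is
a Laurent polynomial without constant term, and the assertion follows.

In part~1, $\psi$ vanishes at $0$, so we can arrange that $\phi(0)=0$. For
$s\ll0$ we then have $\nu_\phi(s-1)<\nu_\phi(s)$, and hence
$\nu_\phi(s)=\nu_\psi(s)$. If this equality holds at $s-1$, then
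$\nu_\phi(s-1)<\nu_\psi(s)$. The relation $\phi(z)=\psi(z)+\phi(qz)$ then gives
the equality at $s$.

In part~2, $\psi$ vanishes at $\infty$, so we can arrange that
$\phi(\infty)=0$. For $s\gg0$ we then have $\nu_\phi(s)<\nu_\phi(s-1)$, and
hence $\nu_\phi(s-1)=\nu_\psi(s)$. If this equality holds at $s+1$, then
$\nu_\phi(s)<\nu_\psi(s)$. The relation $\phi(qz)=\phi(z)-\psi(z)$ then gives
the equality at $s$.
\end{proof}

Extend $\nu$ to the nonzero elements of $\mathcal F$ by
\[
\nu_{\phi\Theta}(s)=\nu_\phi(s)-\sum_{r\ge0}\max(0,s-r).
\]
Since $\nu_{1+q^rz}(s)=\max(0,s-r)$, the rule $\nu_{\xi(qz)}(s)=\nu_\xi(s-1)$
remains valid. For a set $R$ of integers that is bounded below, let $R(s)$ be
the number of its elements smaller than $s$. Let $I_j=\{j,j+1,\dots\}$. At a
non-integer $s$, the slopes of $\nu_{g_i}$ and $\nu_{g_i^+}$ are
$\alpha(i)-I_{\beta(i)}(s)$ and $\alpha(i)-I_{\beta(i)+1}(s)$, respectively.

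\subsection{Proof of Theorem~\ref{t:rigid}}

Call a pair \emph{good} if exactly one of $\alpha,\beta,\gamma$ inverts it.
Suppose that $(a,b)$ is not good, with $b-a$ minimal.

\medskip\noindent\textbf{Step 1: the positions between $a$ and $b$.}
By~\eqref{e:bal}, the three differences $\alpha(b)-\alpha(a)$,
$\beta(b)-\beta(a)$ and $\gamma(b)-\gamma(a)$ add up to $b-a$. So they are not
all negative.

They are not all positive either. For $a<i<b$, the pairs $(a,i)$ and $(i,b)$
are good, so one of the three permutations inverts neither. Its value at $i$
lies between its values at $a$ and $b$. Three positive differences would
therefore add up to at least $3+(b-a-1)$.

Thus exactly two of the permutations invert $(a,b)$. By Lemma~\ref{l:rot} we
may assume that they are $\alpha$ and $\gamma$. For $a<i<b$, each of these two
inverts at least one of the good pairs $(a,i)$, $(i,b)$. So each inverts
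exactly one, and $\beta$ inverts neither. Hence $i$ is of one of two types:
\[
\text{\emph{low}: }\ \alpha(i)<\alpha(b),\ \gamma(i)>\gamma(a);\qquad
\text{\emph{high}: }\ \alpha(i)>\alpha(a),\ \gamma(i)<\gamma(b).
\]
We record three properties.
\begin{enumerate}
\item[(P1)] $\beta(a)<\beta(b)$, and $\beta(a)<\beta(i)<\beta(b)$ for $a<i<b$.
\item[(P2)] $\beta$ does not invert a pair consisting of a low and a high
position, in either order. Indeed, such a pair is good and is inverted by
$\alpha$ or by $\gamma$.
\item[(P3)] If $i$ is low, then fewer than $\alpha(b)-\alpha(i)$ low positions
$j>i$ satisfy $\beta(j)<\beta(i)$. Indeed, $(i,j)$ is good, so each such $j$
has $\alpha(i)<\alpha(j)<\alpha(b)$.
\end{enumerate}

\noindent\textbf{Step 2: the slopes.}
Define sets $R_{b-1},\dots,R_a$ of integers by $R_{b-1}=I_{\beta(b)}$ and
\[
R_{i-1}=\begin{cases}R_i\cup\{\beta(i)\}&\text{if $i$ is low},\\
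\{r-1\mid r\in R_i\}&\text{if $i$ is high}.\end{cases}
\]
Let $t(i,j)$ be the number of high positions strictly between $i$ and $j$. Then
$R_i$ consists of the numbers $\beta(j)-t(i,j)$ with $j>i$ low, together with
all integers that are at least $\beta(b)-t(i,b)$.

Suppose that $i$ is low or $i=a$. If $j=b$, or if $j>i$ is low and $t(i,j)>0$,
then (P1) and (P2) give $\beta(j)-t(i,j)>\beta(i)$. Consequently:
\begin{enumerate}
\item[(P4)] If $i$ is low or $i=a$, then every element of $R_i$ not exceeding
$\beta(i)$ equals $\beta(j)$ for some low $j>i$. In particular
$\beta(i)\notin R_i$.
\end{enumerate}

For $a\le i<b$ and non-integer $s$ put
\[
\lambda_i(s)=\alpha(b)-\alpha(i)-R_i(s)+I_{\beta(i)+1}(s).
\]
This step function jumps by $0$ or $-1$ at each integer $r\le\beta(i)$, and by
$0$ or $+1$ at each integer $r>\beta(i)$. Near $-\infty$ it equals
$\alpha(b)-\alpha(i)$. For large $s$, each step of the recursion increases
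$R_i(s)$ by one, by (P4). So near $+\infty$ the function $\lambda_i$ equals
\[
\alpha(b)-\alpha(i)+\beta(b)-\beta(i)-(b-i)=\gamma(i)-\gamma(b).
\]
There are three cases.
\begin{itemize}
\item If $i$ is high, both limits are negative, so $\lambda_i<0$ everywhere.
\item If $i$ is low, the minimum of $\lambda_i$ is
$\alpha(b)-\alpha(i)-\#\{r\in R_i\mid r\le\beta(i)\}$. By (P3) and (P4),
$\lambda_i>0$ everywhere.
\item If $i=a$, the function starts negative and ends positive, and its upward
jumps have size one. So $\lambda_a$ vanishes on an interval.
\end{itemize}

\noindent\textbf{Step 3: the contradiction.}
We construct nonzero elements $\xi_{i+1}\in U_{i+1}$, for $i=b-1,\dots,a$, such
that
\begin{equation}\label{e:slope}
\text{the slope of $\nu_{\xi_{i+1}}$ at every non-integer $s$ is }\alpha(b)-R_i(s).
\end{equation}
Start with $\xi_b=g_b$. Given $\xi_{i+1}$, Lemma~\ref{l:sol} provides
$\xi_i=g_i\phi\in U_i$ with $T_i\xi_i=\xi_{i+1}$. We are free to add a constant
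to $\phi$. By~\eqref{e:T}, the function $\psi(z)=\phi(z)-\phi(qz)$ equals
$\xi_{i+1}/g_i^+$. Hence the slope of $\nu_\psi$ is $\lambda_i$.

If $i$ is low, choose the constant as in part~1 of Lemma~\ref{l:trop}. Then
\[
\nu_{\xi_i}(s)=\nu_{\xi_{i+1}}(s)-\max(0,s-\beta(i)).
\]
If $i$ is high, choose it as in part~2. Since $g_i(qz)=q^{\alpha(i)}g_i^+(z)$,
we get
\[
\nu_{\xi_i}(s-1)=\nu_{\xi_{i+1}}(s)-\alpha(i).
\]
In both cases~\eqref{e:slope} holds with $i-1$ in place of $i$.

Finally we reach $i=a$. By (P1) and part~2 of Lemma~\ref{l:sol}, $\phi$ is now
a Laurent polynomial. But the slope $\lambda_a$ of $\nu_\psi$ vanishes on an
interval. This contradicts part~3 of Lemma~\ref{l:trop}. \qed

\section{The Main Theorem}\label{s:main}

We prove Theorem~\ref{t:main} by adding one position at a time on the left.
Below, $W_c$ is also applied to words with distinct positive letters, by the
same formula.

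\subsection{Adding a Position}

\begin{lem}\label{l:step}
Let $n=k+1\ge2$, and let $c$ be a transitive pivot rule on $[k]$. Let
$\beta:[k]\to\mathbb R$ satisfy $\sum_a(\beta(a)-a)=0$. Suppose that
\[
W([x,u_1,\dots,u_k])=\sum_{a=1}^k(1+\beta(a)-a)\,\chi(x>u_a)+W_c(u)
\]
is equidistributed with $\ell$ on every cell of $S_n$. Then $\beta\in S_k$, and
the set of pairs with pivot $0$ under $c$ equals
$\Inv(\beta)\sqcup\Inv(\gamma)$ for some $\gamma\in S_k$.
\end{lem}

\begin{proof}
Fix $r,h\ge0$ with $r+h\le k$, and put $x=n-h$. For disjoint $A,B\subseteq[k]$
with $|A|=r$ and $|B|=h$, define $\pi_{A,B}=[x,u_1,\dots,u_k]$ by placing in $u$
\begin{itemize}
\item the letters $1,\dots,r$ in decreasing order on $A$,
\item the letters $x+1,\dots,n$ in decreasing order on $B$,
\item the letters $r+1,\dots,x-1$ in increasing order on the other positions.
\end{itemize}
Whether a permutation $\pi$ has this form depends only on $\pi(1)$ and
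$\Des(\pi^{-1})$. So these permutations form a union of cells.
By~\eqref{e:N},
\[
\ell(\pi_{A,B})=L-E_{\id,\id}(A,B),
\]
where $L$ depends only on $k$, $r$ and $h$.

By Proposition~\ref{p:weights},
\[
(W-\ell)(\pi_{A,B})=\sum_{a\notin B}(\beta(a)-a)
+\sum_{p=1}^k\ \sum_{a>p}d_{\sigma_p}(a)\,\chi(u_p>u_a).
\]
The first sum equals $-\sum_{b\in B}(\beta(b)-b)$. If $p\in B$, then $u_p>u_a$
for all $a>p$, so the inner sum is $0$. If $p\notin B$ and $a>p$, then
$u_p>u_a$ exactly when $a\in A$. Using~\eqref{e:rhoB} we obtain
\[
W(\pi_{A,B})=L-E_{\rho_B,\beta}(A,B).
\]
Thus $E_{\rho_B,\beta}(A,B)$ and $E_{\id,\id}(A,B)$ are equidistributed for all
$r$ and $h$.

The case $(r,h)=(0,1)$ says that $\beta$ is a permutation. In the case
$(r,h)=(k-1,1)$, write $B=\{b\}$. Since $\sigma_b$ fixes $b$, we have
$\rho_B(b)=\rho(b)$. The two statistics are therefore
\[
\rho(b)+\beta(b)-b+k-\binom{k+1}{2}\qquad\text{and}\qquad b+k-\binom{k+1}{2}.
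\]
It follows that $\gamma(b)=k+1+b-\rho(b)-\beta(b)$ defines a permutation. The
triple $(\rho,\beta,\gamma)$ is balanced.

Taking all $r$ and $h$ together and using~\eqref{e:FE}, we get
\[
\sum_{B\subseteq[k]}F_B(\rho_B,q^\beta)=P(\id,q^{\id})=P(\id,q^\beta).
\]
By Proposition~\ref{p:unmix}, $\rho$ is flat for $q^\beta$. By
Theorem~\ref{t:rigid}, the complement of $\Inv(\rho)$ is
$\Inv(\beta)\sqcup\Inv(\gamma)$. This complement is the set of pairs with
pivot~$0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The uniqueness of $c$ is part of Proposition~\ref{p:weights}. The implication
(5)$\Rightarrow$(3) is Theorem~\ref{t:suff}. The implication
(3)$\Rightarrow$(1) holds because cells are unions of tree classes.

By Fact~\ref{f:cover}, the cells of $A_{n+1}$ are the preimages under $f$ of
the cells of $S_n$, and all fibers over one cell have the same size. This gives
(1)$\Leftrightarrow$(2). Since $f$ maps signed tree classes bijectively onto
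tree classes, (3)$\Leftrightarrow$(4).

It remains to prove (1)$\Rightarrow$(5). We use induction on $n$, the case
$n=1$ being trivial. Let $n=k+1\ge2$. Let $W'$ be the weighted inversion number
on $S_k$ with weights $w'_{pa}=w_{p+1,a+1}$.

For $u\in S_k$ consider $\pi=[n,u(1),\dots,u(k)]$. Then
\[
\Des(\pi^{-1})=\Des(u^{-1})\cup\{k\},\qquad \Del(\pi^{-1})=\Del(u^{-1})\cup\{n\},
\]
so $u\mapsto\pi$ maps each cell of $S_k$ onto a cell of $S_n$. Also,
\[
W(\pi)=\sum_{a=2}^nw_{1a}+W'(u),\qquad \ell(\pi)=k+\ell(u).
\]
The identity of $S_k$ forms a cell by itself, so $\sum_aw_{1a}=k$. Hence $W'$
satisfies (1). By induction, $W'=W_c$ for a transitive pivot rule $c$ on $[k]$.

Put $\beta(a)=w_{1,a+1}+a-1$, and let $\gamma$ be given by Lemma~\ref{l:step}.
Define a pivot rule $\tilde c$ on $[n]$ by $\tilde c(1,b)=0$ and
\[
\tilde c(a+1,b+1)=\begin{cases}
c(a,b)+1&\text{if }c(a,b)>0,\\
1&\text{if }(a,b)\in\Inv(\beta),\\
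0&\text{if }(a,b)\in\Inv(\gamma).
\end{cases}
\]
The pairs with pivot $0$ are the inversions of $[n,\gamma(1),\dots,\gamma(k)]$.
The other classes are the inversion sets of $\beta$ and of the $\sigma_p$,
shifted by one position. So $\tilde c$ is transitive. By
Proposition~\ref{p:weights}, $W=W_{\tilde c}$. \qed

\begin{rem}
The delent set cannot be dropped from condition (1). On $S_3$, the weights
$(w_{12},w_{23},w_{13})=(1,2,0)$ and $(2,2,-1)$ give statistics that are
equidistributed with $\ell$ whenever $\Des(\pi^{-1})$ is fixed. Neither is of
the form $W_c$, since every $W_c$ has $w_{n-1,n}=1$. We have not classified the
solutions of this weaker problem. Nor do we know whether the descent set can be
dropped from (1).
\end{rem}

\section{Appendix: Nonnegative Weights}

\begin{proof}[Proof of Theorem~\ref{t:count}]
By Theorem~\ref{t:main} and Proposition~\ref{p:weights}, we must count the
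transitive pivot rules with $\sigma_p(a)\ge a-1$ for all $p$ and $a$. A
permutation satisfies this inequality if and only if it is a concatenation of
segments $b,a,a+1,\dots,b-1$, each occupying its own positions $[a,b]$. The
inversions of such a segment form the \emph{star} $\{(a,i)\mid a<i\le b\}$.

The rule is therefore described by a family of intervals $[a,b]$ with $a<b$,
each carrying a color in $[a-1]$. Intervals of the same color are disjoint. The
left endpoints are distinct, since the stars are disjoint. All pairs outside
the stars have pivot $0$.

Such a family gives a transitive rule if and only if no two of its intervals
$[a,b]$, $[a',b']$ satisfy $a<a'\le b<b'$. If two do, then $(a,b')$ has pivot
$0$ while $(a,a')$ and $(a',b')$ do not. Conversely, suppose that no two do,
and let $a<i<j$. Then $c(a,j)=c(a,i)$ unless some interval $[a,b]$ has
$i\le b<j$. In that case $c(a,j)=c(i,j)=0$.

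Now build the family by scanning $i=1,\dots,n$. On reaching $i$, suppose that
$d$ intervals have started before $i$ and have not ended before $i$. They are
nested and carry distinct colors from $[i-1]$. For $i<n$ there are two
possibilities.
\begin{itemize}
\item An interval starts at $i$. Then none ends at $i$, and the new color can
be chosen in $i-1-d$ ways.
\item No interval starts at $i$. Then the $j$ innermost intervals end at $i$,
for some $0\le j\le d$. This gives $d+1$ choices.
\end{itemize}
So there are $i$ choices at step $i$, whatever the value of $d$. At $i=n$ all
remaining intervals must end. The number of families is
$1\cdot2\cdots(n-1)=(n-1)!$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} S. A. Abramov, \emph{Rational solutions of linear difference and
$q$-difference equations with polynomial coefficients}, Programming and Comput.
Software 21 (1995), 273--278.

\bibitem{ABG} R. M. Adin, A. Berenstein, J. Greenstein, J.-R. Li, A. Marmor and
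Y. Roichman, \emph{Transitive and Gallai colorings}, arXiv:2309.11203.

\bibitem{As} S. H. Assaf, \emph{A generalized major index statistic}, S\'em.
Lothar. Combin. 60 (2008), Article B60c.

\bibitem{BR} D. Bernstein and A. Regev, \emph{A Foata bijection for the
alternating group and for $q$ analogues}, arXiv:math/0503112.

\bibitem{BW1} A. Bj\"orner and M. L. Wachs, \emph{$q$-Hook length formulas for
forests}, J. Combin. Theory Ser. A 52 (1989), 165--187.

\bibitem{BW2} A. Bj\"orner and M. L. Wachs, \emph{Permutation statistics and
linear extensions of posets}, J. Combin. Theory Ser. A 58 (1991), 85--114.

\bibitem{DM} S. L. Degenhardt and S. C. Milne, \emph{Weighted-inversion
statistics and their symmetry groups}, J. Combin. Theory Ser. A 90 (2000),
49--103.

\bibitem{DD} R. Dewji, I. Dimitrov, A. McCabe, M. Roth, D. Wehlau and
J. Wilson, \emph{Decomposing inversion sets of permutations and applications to
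faces of the Littlewood--Richardson cone}, arXiv:1110.5880.

\bibitem{FS} D. Foata and M.-P. Sch\"utzenberger, \emph{Major index and
inversion number of permutations}, Math. Nachr. 83 (1978), 143--159.

\bibitem{Ga} T. Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math.
Acad. Sci. Hungar. 18 (1967), 25--66.

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, \emph{A combinatorial formula
for Macdonald polynomials}, J. Amer. Math. Soc. 18 (2005), 735--761.

\bibitem{Ha} G.-N. Han, \emph{Une transformation fondamentale sur les
r\'earrangements de mots}, Adv. Math. 105 (1994), 26--41.

\bibitem{HNT1} F. Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{Multivariate
generalizations of the Foata--Sch\"utzenberger equidistribution},
arXiv:math/0605060.

\bibitem{HNT2} F. Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{Trees,
functional equations, and combinatorial Hopf algebras}, arXiv:math/0701539.

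\bibitem{Ka} K. W. J. Kadell, \emph{Weighted inversion numbers, restricted
growth functions, and standard Young tableaux}, J. Combin. Theory Ser. A 40
(1985), 22--44.

\bibitem{Li} S.-H. Liu, \emph{Mahonian statistics on words with fixed weak
right-to-left minima and on permutations with a fixed descent set},
arXiv:2604.18979.

\bibitem{MM} P. A. MacMahon, \emph{Combinatory Analysis}, Vols. I--II,
Cambridge University Press, 1915--1916.

\bibitem{RR} A. Regev and Y. Roichman, \emph{Permutation statistics on the
alternating group}, arXiv:math/0302301.

\bibitem{RR2} A. Regev and Y. Roichman, \emph{$q$ Statistics on $S_n$ and
pattern avoidance}, arXiv:math/0305393.

\end{thebibliography}

\end{document}
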